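\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\OO}{\mathcal O}
\newcommand{\mcH}{\mathcal H}
\newcommand{\mcD}{\mathcal D}
\newcommand{\mcZ}{\mathcal Z}
\newcommand{\mcR}{\mathcal R}
\newcommand{\mcJ}{\mathcal J}
\newcommand{\mcN}{\mathcal N}
\newcommand{\grs}{\mathfrak s}
\newcommand{\grt}{\mathfrak t}
\newcommand{\grd}{\mathfrak d}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
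\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Common denominators and translation to infinity]
{Common denominators in the Bernstein center\\ and translation to infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a product of general linear groups over a non-Archimedean
local field. Braverman and Kazhdan showed that an element of the
Bernstein center of $L$ makes all invariant distributions with bounded
support modulo conjugation essentially compact if and only if it is
divisible by a discriminant. We give a short proof by translating
distributions to infinity. From representation theory it needs only
Bernstein's description of the center and basic properties of the
Jacquet functor.

The first half of the argument applies to every connected reductive
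group. It proves the conjecture of Braverman and Kazhdan that a common
denominator always exists.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Basic notation}
We work over a non-Archimedean local field $F$ of any characteristic,
with valuation ring $\OO_F$, uniformizer $\varpi$ and normalized
absolute value $|\cdot|$. An algebraic group over $F$ and its group of
$F$-points are denoted by the same letter. The group $G$ is connected
and reductive. A maximal split torus $A_0$ and a minimal parabolic
subgroup containing it are fixed, so that we may speak of standard
parabolic and Levi subgroups.

\subsection{Invariant distributions and their denominators}
Let $\mcH_G=C_c^\infty(G)$ be the complex Hecke algebra. For
$h\in\mcH_G$ and $g\in G$ put
$$
 (gh)(x)=h(g^{-1}x),\qquad (hg)(x)=h(xg^{-1}),\qquad
 h^\vee(x)=h(x^{-1}).
$$
A distribution $\alpha$ is invariant if $\alpha(gh)=\alpha(hg)$ for
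all $g$ and $h$, and essentially compact if
$\alpha*\mcH_G\subset\mcH_G$. The distributions with both properties
form the Bernstein center $\mcZ_G$. It acts on distributions by
$(z*\alpha)(h)=\alpha(z^\vee*h)$, where $z^\vee(h)=z(h^\vee)$.

Following \cite{BK}, we write $\mcD_G^c$ for the space of invariant
distributions whose support lies in the union of the conjugates of a
compact set. The \emph{ideal of common denominators} is
$$
 \mcJ_G=\{z\in\mcZ_G: z*\mcD_G^c\subset\mcZ_G\}.
$$
The \emph{rational Bernstein center} $\mcR_G$ consists of the invariant
distributions that are carried into $\mcZ_G$ by some non-zero-divisor
of $\mcZ_G$.

\subsection{The case of general linear groups}
Let $L$ be a product of general linear groups. A Bernstein component
$\grs$ of $L$ is given by finitely many cuspidal representations
$\sigma_a$ of groups $\GL(d_a)$, with multiplicities $m_a$. Each index
$a$ belongs to one factor of $L$, and within a factor no two of the
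$\sigma_a$ are unramified twists of each other. The isomorphism classes
of unramified twists of $\sigma_a$ form a copy of $\mathbb C^\times$.
Taking one coordinate $z_{a,i}$ for each occurrence of $\sigma_a$, we
have $\mcZ_L=\prod_\grs Z_\grs$ with
$$
 Z_\grs=\bigotimes_a
 \mathbb C[z_{a,1}^{\pm1},\ldots,z_{a,m_a}^{\pm1}]^{S_{m_a}}.
$$
The \emph{discriminant} $\Delta_L\in\mcZ_L$ has components
$$
 \Delta_\grs=\prod_a\prod_{i\ne j}
       \left(1-\frac{z_{a,i}}{z_{a,j}}\right).
$$
Our aim is a simple proof of the following result,
which is \cite[Theorem 1.4]{BK}.

\begin{theorem}[Braverman--Kazhdan]\label{T:main}
If $L$ is a product of general linear groups, then
$$
 \mcJ_L=\Delta_L\mcZ_L,
$$
and $\Delta_L$ is a non-zero-divisor. Hence
$\Delta_L*\mcD_L^c\subset\mcZ_L$ and $\mcD_L^c\subset\mcR_L$.
\end{theorem}

\subsection{Denominators and the different}
Let $A\subset B$ be commutative rings. The \emph{Noether different}
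$\grd(B/A)$ is the ideal of $B$ formed by the sums $\sum_i b_ib_i'$,
where $c=\sum_i b_i\otimes b_i'\in B\otimes_AB$ satisfies
\begin{equation}\label{E:different}
 (b\otimes1-1\otimes b)\,c=0\qquad\text{for all }b\in B.
\end{equation}
For any $G$, a Bernstein component $\grt$ of a Levi subgroup lies over
a component $\grs$ of $G$, and there is an inclusion of component rings
$Z_\grs\subset Z_\grt$; see Section~\ref{sec:center}. We deduce
$\Delta_L\in\mcJ_L$ from a general criterion.

\begin{theorem}\label{T:different}
Let $G$ be connected reductive and let $z=(z_\grs)\in\mcZ_G$. Suppose
that
\begin{equation}\label{E:hypothesis}
 z_\grs\in\grd(Z_\grt/Z_\grs)
\end{equation}
for every $\grs$ and every component $\grt$ of a standard Levi subgroup
lying over $\grs$. Then $z\in\mcJ_G$.
\end{theorem}

\begin{corollary}\label{C:conjecture}
For every connected reductive $G$, the ideal $\mcJ_G$ contains a
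non-zero-divisor. In particular, $\mcD_G^c\subset\mcR_G$.
\end{corollary}

This is \cite[Conjecture 1.1]{BK}, which is proved there for products
of general linear groups and for $\mathrm{SL}(2)$. We do not address
the endoscopic description of $\mcJ_G$ proposed in
\cite[Conjecture 1.5]{BK}.

\subsection{Sketch of the proof of Theorem~\ref{T:main}}
An invariant distribution is essentially compact when its translates by
elements going to infinity eventually vanish on each test function. It
is enough to translate by central elements of a Levi subgroup $M$ that
contract the radical $U$ of a parabolic subgroup $MU$. In the limit,
the translates of $\alpha\in\mcD_G^c$ factor through a two-sided
Jacquet module $X$ of $\mcH_G$, which is an $M$-bimodule. They kill the
commutators $m\cdot x-x\cdot m$ because $\alpha$ is invariant. They
also kill the vectors that commute with the center of $M$, because the
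support of $\alpha$ is bounded. Almost by definition, the different
carries $X$ into the span of these two kinds of vectors. For general
linear groups the different contains a product of resultants that
divides the discriminant.

For the converse we compute one such limit, for the integral over the
matrices $1+Y$ with $Y^2=0$ and $Y$ of rank $d$. The answer shows that
a common denominator vanishes at every cuspidal support in which a
representation of $\GL(d)$ is repeated.

\subsection{Relation to earlier work}
The only earlier proof of Theorem~\ref{T:main} known to us is the one
in \cite{BK}. It decomposes a distribution, level by level, into
distributions induced from the centers of Levi subgroups, and then
compares Plancherel measures. It relies on the Newton decomposition and
Howe finiteness \cite{He}, on the density of characters and the theory
of the elliptic cocenter \cite{CH}, on the classification of tempered
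representations, on explicit Plancherel formulas \cite{AP,Opdam}, and
on a support theorem for Bernstein projectors. None of these is used
below.

Several of our steps adapt known ideas. Moy and Tadi\'c \cite{MT} used
the asymptotics of conjugacy classes to show that certain combinations
of orbital integrals on $\mathrm{SL}(2)$ are essentially compact. That
the group at infinity is governed by a pair of opposite parabolic
subgroups is the point of view of \cite{BeK} and \cite{SV}. The
filtration in Lemma~\ref{L:fixed} is a coarse form of the one in the
geometric lemma of \cite{BZ}. The ideal $\grd(B/A)$ and its action on
bimodules are classical \cite{Noether,AG}. Integrals like the one in
Proposition~\ref{P:limit} occur as residues of intertwining operators
\cite{Olshanski}. Finally, the elementary divisibility argument that
ends Section~\ref{sec:typeA} also appears in
\cite[Proposition 6.1]{BK}.

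\subsection{Outline of the paper}
Section~\ref{sec:center} states the standard facts that we use.
Theorem~\ref{T:different} is proved in Section~\ref{sec:general},
Theorem~\ref{T:main} in Section~\ref{sec:typeA}, and
Corollary~\ref{C:conjecture} in Section~\ref{sec:conjecture}.

\section{Recollections on the Bernstein center}\label{sec:center}
\subsection{Components}
The following description is due to Bernstein \cite{Ber}; see also
\cite[Chapter VI]{Renard}. A component $\grs$ is the class of a
cuspidal pair $(M_0,\sigma)$ up to conjugation and unramified twist.
The isomorphism classes of unramified twists of $\sigma$ form a complex
torus, whose stabilizer $W_\grs$ in $N_G(M_0)/M_0$ is finite. Let
$Z_\grs$ be the ring of $W_\grs$-invariant regular functions on this
torus; it is a domain. The algebra $\mcZ_G$ acts functorially on smooth
representations, and
$$
 \mcZ_G=\prod_\grs Z_\grs
$$
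in such a way that $z$ acts on an irreducible representation $\pi$ by
its value $z(\pi)$ at the cuspidal support of $\pi$. If $e_\grs$ is the
unit of $Z_\grs$, every vector $v$ of a smooth representation is a
finite sum $\sum_\grs e_\grs v$.

\subsection{Jacquet functors}
Let $P=MU$ be a parabolic subgroup. A cuspidal pair of $M$ is also a
cuspidal pair of $G$. This gives a map $\grt\mapsto\grs$ on components,
with finite fibers, and we say that $\grt$ lies over $\grs$. Since
$W_\grt\subset W_\grs$, we get finite ring extensions
$Z_\grs\subset Z_\grt$. Together they define a homomorphism
$$
 \mcZ_G\longrightarrow\mcZ_M,\qquad z\longmapsto z_M.
$$
It commutes with $\vee$, which acts on cuspidal pairs by passing to the
contragredient.

Put $\delta_P(m)=|\det(\Ad(m)|\Lie U)|$, and let
$r_P(V)=V_U\otimes\delta_P^{-1/2}$ be the normalized Jacquet functor.
For every smooth representation $V$ of $G$,
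\begin{equation}\label{E:jacquet}
 r_P\text{ takes the action of $z$ on $V$ to the action of $z_M$ on }
 r_P(V);
\end{equation}
see \cite[Section 2.4]{BDK}. We also use that taking coinvariants is
exact on smooth representations of a group exhausted by compact
subgroups, such as a unipotent group \cite[Section 1.9]{BZ}.

\subsection{A criterion for denominators}
\begin{lemma}\label{L:criterion}
An element $z\in\mcZ_G$ lies in $\mcJ_G$ if and only if the function
$g\mapsto\alpha\bigl(g(z*h)\bigr)$ has compact support for all
$\alpha\in\mcD_G^c$ and $h\in\mcH_G$.
\end{lemma}
\begin{proof}
This function is $(z^\vee*\alpha)*h^\vee$, so the condition says that
$z^\vee*\mcD_G^c\subset\mcZ_G$. Now apply $\vee$, which preserves
$\mcD_G^c$ and $\mcZ_G$ and takes $z^\vee*\alpha$ to $z*\alpha^\vee$.
\end{proof}

\section{A general construction of denominators}\label{sec:general}
\subsection{Setup}
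Let $P=MU$ be a standard parabolic subgroup, possibly $G$ itself. Let
$\bar P=M\bar U$ be its opposite, and let $A_M$ be the maximal split
torus in the center of $M$.

Consider the representation $\rho$ of $G$ on the $F$-vector space
$V=\bigwedge^{\dim U}\Lie G$. Let $v\in V$ span the top exterior power
of $\Lie\bar U$. Then $\bar U$ fixes $v$, and $A_M$ acts on $v$ by a
character $\chi$. Wedge products of weight vectors give an $A_M$-stable
decomposition $V=Fv\oplus V'$, in which every weight of $V'$ is $\chi$
times a nonempty product of weights of $\Lie U$. Define a function
$\phi:G\to F$ and an open set $\Omega$ by
$$
 \rho(g)v\in\phi(g)v+V',\qquad \Omega=\{g\in G:\phi(g)\ne0\}.
$$
(In fact $\Omega$ is the big cell $UM\bar U$, but we shall not need
this.)

\begin{definition}
A sequence $a_n\in A_M$ is \emph{$P$-contracting} if it eventually
leaves every compact set and $|\gamma(a_n)|\to0$ for every weight
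$\gamma$ of $A_M$ in $\Lie U$. We denote by $\mcN_P\subset\mcH_G$ the
linear span of $C_c^\infty(\Omega)$ and of the functions
$$
 uh-h,\qquad h\bar u-h,\qquad mh-hm
 \qquad(h\in\mcH_G,\ u\in U,\ \bar u\in\bar U,\ m\in M).
$$
\end{definition}

Theorem~\ref{T:different} follows from two propositions. The first does
not involve the center, and the second does not involve $\mcD_G^c$.

\begin{proposition}\label{P:vanishing}
Let $\alpha\in\mcD_G^c$, let $(a_n)$ be $P$-contracting, and let
$f\in\mcN_P$. Then $\alpha(a_nf)=0$ for all large $n$.
\end{proposition}

\begin{proposition}\label{P:algebra}
If $z$ satisfies \eqref{E:hypothesis}, then $z*\mcH_G\subset\mcN_P$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{T:different}]
Suppose that $z\notin\mcJ_G$. By Lemma~\ref{L:criterion} there are
$\alpha\in\mcD_G^c$, $h\in\mcH_G$ and a sequence $g_n$ leaving every
compact set such that $\alpha\bigl(g_n(z*h)\bigr)\ne0$ for all $n$. By
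the Cartan decomposition \cite[Chapter V]{Renard} we can write
$g_n=k_na_nk_n'$, where $k_n,k_n'$ lie in a fixed compact set,
$a_n\in A_0$, and $|\gamma(a_n)|\leq1$ for every simple root $\gamma$.

Pass to a subsequence along which each $|\gamma(a_n)|$ is either
constant or tends to $0$. Let $P=MU$ be the standard parabolic subgroup
such that the simple roots of $M$ are those of the first kind. Then
$a_n$ is bounded modulo $A_M$. After absorbing a bounded factor into
$k_n'$, we have $a_n\in A_M$. Every root in $U$ involves a simple root
of the second kind, so $(a_n)$ is $P$-contracting.

The functions $k_n'hk_n$ form a finite set, because $h$ is bi-invariant
under an open subgroup. We may therefore assume that they all equal one
function $h'$. Since $\alpha$ is invariant and $z$ is central,
$$
 \alpha\bigl(a_n(z*h')\bigr)=\alpha\bigl(g_n(z*h)\bigr)\ne0
 \qquad\text{for all }n.
$$
This contradicts Propositions~\ref{P:vanishing} and~\ref{P:algebra}.
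\end{proof}

\subsection{Proof of Proposition~\ref{P:vanishing}}
It suffices to treat the functions that span $\mcN_P$. The elements
$u_n=a_nua_n^{-1}$ and $\bar u_n=a_n^{-1}\bar ua_n$ tend to $1$, so
$hu_n=h=\bar u_nh$ for large $n$. For such $n$, the invariance of
$\alpha$ gives
\begin{align*}
 \alpha(a_nuh)&=\alpha(u_na_nh)=\alpha(a_nhu_n)=\alpha(a_nh),\\
 \alpha(a_nh\bar u)&=\alpha(\bar ua_nh)=\alpha(a_n\bar u_nh)
                    =\alpha(a_nh),\\
 \alpha(a_nmh)&=\alpha(ma_nh)=\alpha(a_nhm).
\end{align*}

It remains to show that $a_nC$ eventually misses $\Supp\alpha$ when
$C\subset\Omega$ is compact. Note that every continuous class function
is bounded on $\Supp\alpha$. The operators $\chi(a_n)^{-1}\rho(a_n)$
converge to the projection onto $Fv$ along $V'$. Hence
$$
 \chi(a_n)^{-1}\tr\rho(a_ng)\longrightarrow\phi(g)
 \qquad\text{uniformly for }g\in C,
$$
and $|\phi|$ has a positive lower bound on $C$. If $P\ne G$, then
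$|\chi(a_n)|\to\infty$, so the class function $|\tr\rho|$ tends to
infinity uniformly on $a_nC$. If $P=G$, use instead the homomorphism
$g\mapsto(\log|\psi_j(g)|)_j$, where the $\psi_j$ form a basis of the
$F$-rational characters of $G$. It is proper on $A_G$, so it tends to
infinity uniformly on $a_nC$. \qed

\subsection{The two-sided Jacquet module}
Let $X=(\mcH_G)_{U\times\bar U}$ be the quotient of $\mcH_G$ by the
span of all $uh-h$ and $h\bar u-h$. Write $[h]$ for the class of $h$.
We make $X$ a smooth $M$-bimodule by
$$
 m\cdot[h]=\delta_P(m)^{-1/2}[mh],\qquad
 [h]\cdot m=\delta_P(m)^{-1/2}[hm].
$$
Since $\delta_{\bar P}=\delta_P^{-1}$, this is the result of applying
$r_P$ to the left regular action on $\mcH_G$ and $r_{\bar P}$ to the
right regular action. Apply \eqref{E:jacquet} to $z$ for the first
action and to $z^\vee$ for the second. This gives
\begin{equation}\label{E:two-sided}
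 z_M\cdot[h]=[z*h]=[h*z]=[h]\cdot z_M
 \qquad\text{for every }z\in\mcZ_G.
\end{equation}

\begin{lemma}\label{L:fixed}
If $y\in X$ satisfies $a\cdot y=y\cdot a$ for all $a\in A_M$, then $y$
is the class of a function in $C_c^\infty(\Omega)$.
\end{lemma}
\begin{proof}
Take $a=\lambda(\varpi)$, where $\lambda$ is a cocharacter of $A_M$
that pairs positively with the weights of $\Lie U$. Write
$V=\bigoplus_{i\geq0}V_i$, where $\chi(a)^{-1}\rho(a)$ acts on $V_i$ by
$\varpi^i$. Then $V_0=Fv$. For $u\in U$ the operator $\rho(u)-1$
strictly raises degrees, because $a^nua^{-n}\to1$.

Let $\ell(g)$ be the nonzero homogeneous component of $\rho(g)v$ of
lowest degree, and put $G_i=\{g\in G:\ell(g)\in V_i\}$. Then
$G_0=\Omega$, each union $G_0\cup\dots\cup G_i$ is open, and
$$
 \ell(ug\bar u)=\ell(g),\qquad \ell(aga^{-1})=\varpi^i\ell(g)
 \qquad(g\in G_i,\ u\in U,\ \bar u\in\bar U).
$$
Let $X_i\subset X$ be the image of $C_c^\infty(G_0\cup\dots\cup G_i)$.
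By exactness of coinvariants,
$$
 X_i/X_{i-1}\simeq C_c^\infty(G_i)_{U\times\bar U}.
$$
Choose a basis of $V_i$, and divide $G_i$ according to the least
valuation of the coordinates of $\ell(g)$. The pieces are open in $G_i$
and stable under $U\times\bar U$, so they define a $\mathbb Z$-grading
of $X_i/X_{i-1}$. The operator $x\mapsto a\cdot x\cdot a^{-1}$ shifts
this grading by $i$. A vector has finitely many nonzero components, so
for $i>0$ the operator fixes no nonzero vector of $X_i/X_{i-1}$. As it
fixes $y$, we conclude that $y\in X_0$.
\end{proof}

\subsection{Proof of Proposition~\ref{P:algebra}}
Let $X'\subset X$ be the image of $\mcN_P$. Since $\mcN_P$ contains the
kernel of $\mcH_G\to X$, it suffices by \eqref{E:two-sided} to show
that $z_M\cdot x\in X'$ for all $x\in X$. We first observe that
\begin{equation}\label{E:commutator}
 b\cdot x-x\cdot b\in X'\qquad(b\in\mcZ_M,\ x\in X).
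\end{equation}
Indeed, let $K\subset M$ be a compact open subgroup fixing $x$ on both
sides, and let $e_K\in\mcH_M$ be the corresponding idempotent. The
vector in \eqref{E:commutator} equals
$\int_M(b*e_K)(m)\,(m\cdot x-x\cdot m)\,dm$, and this integral is a
finite sum.

We may assume that $x=e_\grt\cdot x$ for a component $\grt$ of $M$,
lying over $\grs$. By \eqref{E:two-sided}, the left and right actions
of $Z_\grt$ on $e_\grt\cdot X\cdot e_\grt$ agree on $Z_\grs$. They
therefore define an action of $Z_\grt\otimes_{Z_\grs}Z_\grt$. By
hypothesis this ring contains an element $c=\sum_ib_i\otimes b_i'$ that
satisfies \eqref{E:different} and has $\sum_ib_ib_i'=z_\grs$. Applying
$c$ to $x\cdot e_\grt$, we get the vector
$$
 y=\sum_ib_i\cdot x\cdot b_i'\in e_\grt\cdot X\cdot e_\grt.
$$
By \eqref{E:different}, $y$ commutes with $Z_\grt$, and hence with all
of $\mcZ_M$. In particular it commutes with the delta distributions at
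points of $A_M$, so $y\in X'$ by Lemma~\ref{L:fixed}. On the other
hand, \eqref{E:commutator} gives
$$
 y\equiv\sum_ib_i'b_i\cdot x=z_M\cdot x\pmod{X'}.
$$
Thus $z_M\cdot x\in X'$. \qed

\section{Proof of Theorem~\ref{T:main}}\label{sec:typeA}
In this section $L$ is a product of general linear groups. Each
$\Delta_\grs$ is a nonzero element of the domain $Z_\grs$, so
$\Delta_L$ is a non-zero-divisor.

\subsection{Sufficiency of the discriminant}
The inclusion $\Delta_L\mcZ_L\subset\mcJ_L$ follows from
Theorem~\ref{T:different} and the next lemma.

\begin{lemma}\label{L:resultant}
If a component $\grt$ of a Levi subgroup $M\subset L$ lies over $\grs$,
then $\Delta_\grs\in\grd(Z_\grt/Z_\grs)$.
\end{lemma}
\begin{proof}
The component $\grt$ distributes the occurrences of each $\sigma_a$
among the factors of $M$, and so divides $\{1,\ldots,m_a\}$ into
blocks. For each $a$ and each block $I$, put
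$$
 p_{a,I}(T)=\prod_{i\in I}(T-z_{a,i}),\qquad
 r_{a,I}(T)=\prod_{j\notin I}(T-z_{a,j}).
$$
These polynomials have coefficients in $Z_\grt$, and their product has
coefficients in $Z_\grs$. The algebra $Z_\grt$ is generated by the
coefficients of the $p_{a,I}$ and the inverses of their constant terms.

Let $R=Z_\grt\otimes_{Z_\grs}Z_\grt$, and denote the two maps
$Z_\grt\to R$ by one and two primes. Fix $(a,I)$ and omit it from the
notation, so that $p'r'=p''r''$ in $R[T]$. The resultant
$\Res(p',r'')\in R$ lies in the ideal of $R[T]$ generated by $p'$ and
$r''$. As $p'$ divides $r''p''$, it divides
$$
 \Res(p',r'')\,(p''-p').
$$
This polynomial has smaller degree than the monic polynomial $p'$, so
it is zero. It follows that $c=\prod_{a,I}\Res(p'_{a,I},r''_{a,I})$
satisfies \eqref{E:different} when $b$ is a coefficient of some
$p_{a,I}$, and hence for all $b\in Z_\grt$. The image of $c$ under
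multiplication is
$$
 \prod_{a,I}\ \prod_{i\in I,\ j\notin I}(z_{a,i}-z_{a,j}),
$$
which divides $\Delta_\grs$ in $Z_\grt$.
\end{proof}

\subsection{A unipotent integral at infinity}\label{SS:limit}
Single out one factor of $L$, and write $L=\GL(N)\times L'$. We regard
$\GL(N)$ as a subgroup of $L$. Let $N=2d+k$ with $d\geq1$ and $k\geq0$.
Matrices will be written in blocks of sizes $(d,k,d)$. Let
$P=MU\subset L$ be the product of the block upper triangular subgroup
with $L'$. Thus
$$
 M=\GL(d)\times M'\times\GL(d),\qquad M'=\GL(k)\times L'.
$$
The normalized constant term
$$
 h^P(m)=\delta_P(m)^{1/2}\int_Uh(mu)\,du
$$
defines a surjection $r_P(\mcH_L)\to\mcH_M$ that is equivariant for the
left action of $M$. By \eqref{E:jacquet},
\begin{equation}\label{E:constant-term}
 (z*h)^P=z_M*h^P\qquad(z\in\mcZ_L).
\end{equation}

Let $Q\subset\GL(N)$ be the standard parabolic subgroup of type
$(d,N-d)$, with unipotent radical $U_Q$. For $h\in\mcH_L$, the function
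$g\mapsto\int_{U_Q}h(gug^{-1})\,du$ transforms under $Q$ by
$\delta_Q^{-1}$, so it is a density on the compact space $\GL(N)/Q$.
Let $\alpha_d(h)$ be its integral. Then $\alpha_d$ is an invariant
distribution on $L$. It is supported on the unipotent elements, which
form finitely many conjugacy classes, so $\alpha_d\in\mcD_L^c$.
Integration over the open cell of $\GL(N)/Q$ gives
\begin{equation}\label{E:alpha}
 \alpha_d(h)=\int h(1+Y)\,d\xi\,d\eta\,ds\,d\theta,\qquad
 Y=\begin{pmatrix}1\\ \xi\\ \eta\end{pmatrix}
   \begin{pmatrix}r&s&\theta\end{pmatrix},\quad r=-s\xi-\theta\eta.
\end{equation}
Here $\xi,\eta,s,\theta$ run over all matrices of sizes $k\times d$,
$d\times d$, $d\times k$, $d\times d$, with additive Haar measures.
Note that $Y^2=0$. For $\eps\in F^\times$ and $t\in\GL(d)$, put
$$
 g_\eps=\begin{pmatrix}0&0&-\eps^{-1}\\0&1&0\\ \eps&0&0\end{pmatrix},
 \qquad m_t=\diag(t^{-1},1,t),\qquad d^\times t=|\det t|^{-d}\,dt.
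$$

\begin{proposition}\label{P:limit}
Let $h\in\mcH_L$. For all sufficiently small $\eps\ne0$,
$$
 \alpha_d(g_\eps^{-1}h)
   =|\eps|^{d(d+k)}\int_{\GL(d)}h^P(m_t)\,d^\times t.
$$
\end{proposition}
\begin{proof}
In \eqref{E:alpha} discard the null set where $\theta$ is singular, and
substitute
$$
 \theta=\eps^{-1}t,\qquad \xi=\eps x,\qquad
 \eta=\eps(\eps y-t^{-1}).
$$
Then $r=1-\eps(sx+ty)$, and
\begin{equation}\label{E:substituted}
 \alpha_d(g_\eps^{-1}h)
   =|\eps|^{d(d+k)}\int h(\Phi_\eps)\,dt\,ds\,dx\,dy,
\end{equation}
where
$$
 \Phi_\eps=g_\eps(1+Y)=
 \begin{pmatrix}
  (t^{-1}-\eps y)r&(t^{-1}-\eps y)s&-yt\\
  \eps xr&1+\eps xs&xt\\
  \eps(1+r)&\eps s&t
 \end{pmatrix}.
$$
The last matrix also makes sense for $\eps=0$, where it becomes
$$
 \Phi_0=m_tu,\qquad
 u=\begin{pmatrix}1&s&-tyt\\0&1&xt\\0&0&1\end{pmatrix}.
$$

We claim that, for all small $\eps$ including $0$, the condition
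$h(\Phi_\eps)\ne0$ bounds $t^{\pm1},s,x,y$ independently of $\eps$.
Indeed, it bounds the entries of $\Phi_\eps$ and $\Phi_\eps^{-1}$. The
first block row of $\Phi_\eps^{-1}=(1-Y)g_\eps^{-1}$ is
$(t,\,-s,\,sx+ty)$, and by continuity this holds for $\eps=0$ too. So
the matrices
$$
 t,\qquad s,\qquad sx+ty,\qquad xt,\qquad yt,\qquad
 (1-\eps yt)\,t^{-1}r
$$
are bounded. For small $\eps$ it follows that $1-\eps yt$ and $r$ lie
in $\GL(d,\OO_F)$. Hence $t^{-1}$ is bounded, and so are $x$ and $y$.

On the compact set given by the claim, $\Phi_\eps\to\Phi_0$ uniformly.
Since $h$ is locally constant, $h(\Phi_\eps)=h(\Phi_0)$ everywhere once
$\eps$ is small. Finally, $du=|\det t|^{2d+k}\,ds\,dx\,dy$ for fixed
$t$, so
$$
 dt\,ds\,dx\,dy=|\det t|^{-d-k}\,d^\times t\,du
   =\delta_P(m_t)^{1/2}\,d^\times t\,du.
$$
Inserting this in \eqref{E:substituted} gives the formula.
\end{proof}

\subsection{Necessity of the discriminant}
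\begin{lemma}\label{L:diagonal}
In the notation of Section~\ref{SS:limit}, let $\sigma$ and $\tau$ be
irreducible smooth representations of $\GL(d)$ and $M'$. Then
$z_M(\sigma\otimes\tau\otimes\sigma)=0$ for every $z\in\mcJ_L$.
\end{lemma}
\begin{proof}
The element $g_\eps^{-1}$ leaves every compact set as $\eps\to0$. By
Lemma~\ref{L:criterion}, $\alpha_d\bigl(g_\eps^{-1}(z*h)\bigr)=0$ for
small $\eps$. Proposition~\ref{P:limit} and \eqref{E:constant-term} now
give
$$
 \int_{\GL(d)}(z_M*f)(t^{-1},1,t)\,d^\times t=0
 \qquad\text{for all }f\in\mcH_M.
$$
Fix $f$, and write $z_M*f=\sum_if_i\otimes f_i'\otimes f_i''$ according
to the three factors of $M$. Applied to the left translates of $f$, the
last identity says that
$\int(z_M*f)(gt^{-1},g',t)\,d^\times t=0$ for all $g\in\GL(d)$ and
$g'\in M'$. In other words,
\begin{equation}\label{E:contraction}
 \sum_i(f_i*f_i'')\otimes f_i'=0.
\end{equation}
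Take $f=e_K\otimes e_{K'}\otimes e_K$, where $K$ and $K'$ are compact
open subgroups with $\sigma^K\ne0$ and $\tau^{K'}\ne0$. In
$\End\sigma\otimes\End\tau\otimes\End\sigma$ we then have
$$
 \sum_i\sigma(f_i)\otimes\tau(f_i')\otimes\sigma(f_i'')
 =z_M(\sigma\otimes\tau\otimes\sigma)\,
   \sigma(e_K)\otimes\tau(e_{K'})\otimes\sigma(e_K).
$$
Multiply the first tensor factor by the third. The left side becomes
zero by \eqref{E:contraction}. The right side becomes
$z_M(\sigma\otimes\tau\otimes\sigma)$ times the nonzero operator
$\sigma(e_K)\otimes\tau(e_{K'})$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{T:main}]
Let $z\in\mcJ_L$, and consider a point of a component $\grs$ at which
$z_{a,i}=z_{a,j}$ for some $i\ne j$. It is a cuspidal support in which
one representation $\sigma$ of $\GL(d_a)$ occurs twice within one
factor $\GL(N)$. Apply Lemma~\ref{L:diagonal} to this factor, with
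$d=d_a$ and with $\tau$ an irreducible representation of $M'$ whose
cuspidal support consists of the remaining entries. It shows that
$z_\grs$ vanishes at the given point.

Thus the Laurent polynomial $z_\grs$ is divisible by
$D=\prod_a\prod_{i<j}(z_{a,i}-z_{a,j})$. The quotient is alternating
under each $S_{m_a}$, so it is again divisible by $D$. Since $D^2$ is
$\Delta_\grs$ times a unit of $Z_\grs$, we get
$z_\grs\in\Delta_\grs Z_\grs$ for every $\grs$. Hence
$\mcJ_L\subset\Delta_L\mcZ_L$.
\end{proof}

\section{The conjecture for arbitrary reductive groups}
\label{sec:conjecture}
\begin{proof}[Proof of Corollary~\ref{C:conjecture}]
Let $\grt$ lie over $\grs$, and put $A=Z_\grs$ and $B=Z_\grt$. We first
show that $\grd(B/A)\cap A\ne0$. Let $E$ be the fraction field of $A$.
As $B$ is a domain finite over $A$, the ring $E'=B\otimes_AE$ is a
finite field extension of $E$, and it is separable because $E$ has
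characteristic zero. So $E'\otimes_EE'$ is a product of fields, and the
multiplication map to $E'$ is the projection onto one factor. The
idempotent of that factor satisfies \eqref{E:different} and maps to
$1$.

Write this idempotent as $c/s$, with $c\in B\otimes_AB$ and
$0\ne s\in A$. Then $(b\otimes1-1\otimes b)c$ is an $A$-torsion element
for every $b\in B$. After multiplying $c$ and $s$ by a nonzero element
of $A$, it vanishes for $b$ in a finite set generating the $A$-module
$B$, and hence for all $b$. Therefore $s\in\grd(B/A)$.

For each $\grs$, let $z_\grs$ be the product of such elements $s$ over
the finitely many components $\grt$ of standard Levi subgroups that lie
over $\grs$. All the $z_\grs$ are nonzero, so $z=(z_\grs)$ is a
non-zero-divisor. It belongs to $\mcJ_G$ by Theorem~\ref{T:different}.
\end{proof}

\begin{remark}
For $G=\mathrm{SL}(2)$, the only nontrivial extensions
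$Z_\grs\subset Z_\grt$ have the form
$\mathbb C[w+w^{-1}]\subset\mathbb C[w^{\pm1}]$. The element
$c=w\otimes1-1\otimes w^{-1}$ satisfies \eqref{E:different}, so the
different contains $w-w^{-1}$. Theorem~\ref{T:different} gives the
common denominator equal to $(w+w^{-1})^2-4$ on these components and to
$1$ on the others. This is the generator of $\mcJ_G$ found in
\cite[Theorem 7.1]{BK}.
\end{remark}

\begin{thebibliography}{99}
\bibitem{AP}
A.-M. Aubert and R. Plymen,
\emph{Plancherel measure for $\GL(n,F)$ and $\GL(m,D)$: explicit
formulas and Bernstein decomposition},
Journal of Number Theory \textbf{112} (2005), 26--66.

\bibitem{AG}
M. Auslander and O. Goldman,
\emph{The Brauer group of a commutative ring},
Transactions of the American Mathematical Society \textbf{97} (1960),
367--409.

\bibitem{Ber}
J. Bernstein, \emph{Le ``centre'' de Bernstein} (edited by P. Deligne),
in Repr\'esentations des groupes r\'eductifs sur un corps local,
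Travaux en Cours, Hermann, Paris, 1984, 1--32.

\bibitem{BDK}
J. Bernstein, P. Deligne, and D. Kazhdan,
\emph{Trace Paley--Wiener theorem for reductive $p$-adic groups},
Journal d'Analyse Math\'ematique \textbf{47} (1986), 180--192.

\bibitem{BZ}
I. N. Bernstein and A. V. Zelevinsky,
\emph{Induced representations of reductive $p$-adic groups. I},
Annales scientifiques de l'\'Ecole Normale Sup\'erieure (4)
\textbf{10} (1977), 441--472.

\bibitem{BeK}
R. Bezrukavnikov and D. Kazhdan,
\emph{Geometry of second adjointness for $p$-adic groups},
Representation Theory \textbf{19} (2015), 299--332.
\href{https://arxiv.org/abs/1112.6340}{arXiv:1112.6340}.

\bibitem{BK}
A. Braverman and D. Kazhdan,
\emph{Invariant distributions and common denominators in the Bernstein
center}, \href{https://arxiv.org/abs/2611.22801}{arXiv:2611.22801}
(2026).

\bibitem{CH}
D. Ciubotaru and X. He,
\emph{Cocenters of $p$-adic groups, III: elliptic and rigid cocenters},
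Peking Mathematical Journal \textbf{4} (2021), 159--186.

\bibitem{He}
X. He, \emph{Cocenters of $p$-adic groups, I: Newton decomposition},
Forum of Mathematics, Pi \textbf{6} (2018), e2.

\bibitem{MT}
A. Moy and M. Tadi\'c,
\emph{Conjugacy class asymptotics, orbital integrals, and the Bernstein
center: the case of $\mathrm{SL}(2)$},
Representation Theory \textbf{9} (2005), 327--353.

\bibitem{Noether}
E. Noether, \emph{Idealdifferentiation und Differente},
Journal f\"ur die reine und angewandte Mathematik \textbf{188} (1950),
1--21.

\bibitem{Olshanski}
G. I. Olshanski,
\emph{Intertwining operators and complementary series in the class of
representations induced from parabolic subgroups of the general linear
group over a locally compact division algebra},
Mathematics of the USSR-Sbornik \textbf{22} (1974), 217--255.

\bibitem{Opdam}
E. M. Opdam,
\emph{On the spectral decomposition of affine Hecke algebras},
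Journal of the Institute of Mathematics of Jussieu \textbf{3} (2004),
531--648.

\bibitem{Renard}
D. Renard, \emph{Repr\'esentations des groupes r\'eductifs
$p$-adiques}, Cours Sp\'ecialis\'es \textbf{17},
Soci\'et\'e Math\'ematique de France, 2010. English version:
\href{https://arxiv.org/abs/2607.08308}{arXiv:2607.08308}.

\bibitem{SV}
Y. Sakellaridis and A. Venkatesh,
\emph{Periods and harmonic analysis on spherical varieties},
Ast\'erisque \textbf{396} (2017).
\end{thebibliography}
\end{document}
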